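\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Arbitrarily dense Kuramoto networks can fail to synchronize when the coupling is directed or lagged}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An undirected network of identical Kuramoto oscillators synchronizes from almost every initial condition once its connectivity is large enough. Kassabov, Strogatz, and Townsend showed that $0.75$ suffices, and this was recently lowered to $0.717$. These results rely on the gradient structure of the model. We prove that without it there is no such threshold. For every $\mu<1$ there is a directed network on $n$ oscillators, with all in-degrees and out-degrees at least $\mu n$, that has an exponentially stable periodic orbit with zero order parameter. The same holds for undirected regular networks when the coupling has any phase lag $\alpha$ with $0<|\alpha|<\pi/2$. In both settings the critical connectivity is therefore exactly $1$. The networks can be taken to be arbitrarily good expanders in which every phase-locked state other than synchrony is linearly unstable.
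\end{abstract}

\maketitle

\begin{quotation}
If every oscillator in a population hears almost all the others, must the population fall into step? For the simplest Kuramoto model the answer is yes, and much effort has gone into finding how many links are needed. That model has perfectly reciprocal interactions, so it runs downhill on an energy landscape. Real oscillators usually have some one-way links, or respond with a lag. Here we show that either feature, however slight, destroys the guarantee. A network can contain $99.9\%$ of all possible links at every node and still trap an open set of initial conditions in a completely incoherent motion. The trap cannot be found by studying equilibria. It is a slowly changing pattern that would be unstable if frozen at any instant, yet is stable over a full cycle. Our proof is topological. It follows the orientation of eigenspaces around the cycle and uses an intermediate value theorem to find a wiring for which every perturbation decays.
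\end{quotation}

\section{Introduction}

A basic aim of the theory of coupled oscillators is to find conditions on a network that force it to synchronize, whatever the details of its wiring. We study this question for identical oscillators,~\cite{kuramoto,sakaguchi}
\begin{equation}
\frac{d\theta_j}{dt}=\frac1n\sum_{k=1}^nA_{jk}\sin(\theta_k-\theta_j-\alpha),\quad 1\le j\le n.
\label{eq:model}
\end{equation}
Here $A_{jk}=1$ if oscillator $j$ listens to oscillator $k$, and $A_{jk}=0$ otherwise, with $A_{jj}=0$. The phase lag satisfies $|\alpha|<\pi/2$, so the coupling is attractive. The network is \emph{undirected} if $A=A^T$, and \emph{$d$-regular} if all row and column sums of $A$ equal $d$. When $\alpha\ne0$ we consider only regular networks, so that the all-in-phase state is a solution.

The \emph{connectivity} is the smallest row or column sum of $A$, divided by $n-1$. A network is \emph{globally synchronizing} if all phase differences tend to zero for almost every initial condition. The \emph{critical connectivity} $\mu_c$ of a class of networks is the infimum of the $\mu$ for which connectivity at least $\mu$ guarantees this. We set $\mu_c=1$ if no $\mu<1$ does.

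For undirected networks with $\alpha=0$, Taylor~\cite{taylor} discovered that $\mu_c<1$. His bound was improved by Ling, Xu, and Bandeira,~\cite{lxb} by Lu and Steinerberger,~\cite{ls} and by Kassabov, Strogatz, and Townsend,~\cite{kst} who reached $0.75$. Lepsveridze and Zhang~\cite{lz} excluded spurious energy minima slightly below $0.75$. O'Keeffe~\cite{ok1,ok2,ok3} then obtained the present bounds $0.6929\le\mu_c\le0.717$, the lower one improving on earlier constructions.~\cite{tss,canale} A parallel theory shows that good expanders are globally synchronizing.~\cite{abkst,mcrae}

All this work uses the fact that~\eqref{eq:model} is a gradient system when $A=A^T$ and $\alpha=0$, so that only equilibria need to be examined. It is natural to suppose that this is a technical convenience. A network of connectivity $0.999$ is a tiny perturbation of the complete graph, and one might expect it to synchronize whether or not it has an energy function. The closest warning we know of comes from two-population chimera states,~\cite{amsw} which coexist with synchrony under nearly uniform coupling. Those require a lag close to $\pi/2$.

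In this paper, we show that the gradient structure is essential:
\begin{itemize}
\item For directed networks with $\alpha=0$, we have $\mu_c=1$.
\item For undirected regular networks and each fixed $\alpha$ with $0<|\alpha|<\pi/2$, we have $\mu_c=1$.
\end{itemize}
Thus the critical connectivity jumps from at most $0.717$ to $1$ as soon as the lag is switched on. The same examples show that no degree of spectral expansion guarantees synchrony in either setting. The precise statement is Theorem~\ref{thm:main}. We do not improve the bounds for the gradient case.

The mechanism is as follows. We build a solution on which the order parameter $\rho_1=\frac1n\sum_je^{i\theta_j}$ vanishes identically. At each instant the mean field amplifies at most two directions of perturbation, at a total rate below $1$. A slight unevenness in the wiring damps every direction at a small rate $\lambda$. If there are many more than $1/\lambda$ directions, damping wins in total. Normally this is of no help, because a growing perturbation stays aligned with the amplified directions. We show that the wiring can be tuned so that, as the pattern slowly changes shape, the growth is shared among all the directions.

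Several ingredients are borrowed. Replacing nodes by large classes is familiar in this problem,~\cite{cm,canale} and our antipodal doubling is a weighted two-lift.~\cite{bl} The sign change of a real eigenvector carried around a degeneracy is due to Herzberg and Longuet-Higgins,~\cite{hlh} and is a case of Berry's phase.~\cite{berry} Stabilizing a linear system by time variation is a classical theme in control.~\cite{wu,brockett}

\section{Antipodal twins and templates}\label{sec:templates}

Fix $\alpha$ and a rational number $\mu\in(0,1)$. A \emph{template} is a finite set of types $a$, with masses $m_a>0$ summing to $1$ and real weights $W_{ab}$ satisfying $|W_{ab}|<\min(\mu,1-\mu)$.

A template describes a network in which each type $a$ consists of two classes $a^+$ and $a^-$, each of $m_an/2$ oscillators. An oscillator in $a^\pm$ listens to a fraction $\mu+W_{ab}$ of $b^\pm$ and a fraction $\mu-W_{ab}$ of $b^\mp$.

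Place $a^+$ at phase $\phi_a$ and $a^-$ at phase $\phi_a+\pi$. Then $\rho_1=0$, the terms containing $\mu$ cancel, and~\eqref{eq:model} reduces to
\begin{equation}
\dot\phi_a={\rm Im}\,F_a,\qquad F_a=\sum_bm_bW_{ab}\,e^{i(\phi_b-\phi_a-\alpha)}.
\label{eq:reduced}
\end{equation}
We call $\lambda_a={\rm Re}\,F_a$ the \emph{damping rate} of type $a$.

Now displace $a^\pm$ by $y_a\pm w_a$. To first order, $y$ obeys the linearization of~\eqref{eq:reduced}, while
\[
\dot w_a=\mu\sum_bm_b\cos(\phi_b-\phi_a-\alpha)\,w_b-\lambda_aw_a.
\]
Let $u(\phi)=(\cos\phi,\sin\phi)^T$. Let $U$ be the matrix with rows $\sqrt{m_a}\,u(\phi_a)^T$, and let $R$ be the rotation of the plane by $-\alpha$. In the variables $v_a=\sqrt{m_a}\,w_a$, the last equation reads
\begin{equation}
\dot v=Jv,\qquad J=\mu\,URU^T-\diag(\lambda_a).
\label{eq:odd}
\end{equation}

We call a template \emph{stable} if it has the following three properties.
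\begin{enumerate}
\item[(T1)] One type $*$, the \emph{rotor}, has $W_{*a}=W_{a*}=0$ for all $a\ne*$. The other types, which form the \emph{frame}, have a phase-locked solution of~\eqref{eq:reduced}. Its Jacobian has a simple zero eigenvalue, and all other eigenvalues have negative real part.
\item[(T2)] On this solution, all the (constant) damping rates, including $\lambda_*$, are positive.
\item[(T3)] The rotor turns relative to the frame at a frequency $\omega\ne0$, and the resulting periodic system~\eqref{eq:odd} is exponentially stable.
\end{enumerate}

\begin{lemma}\label{lm:network}
Suppose there is a stable template with $|W_{ab}|<\varepsilon/2$ for all $a,b$. Then there are arbitrarily large $\mu n$-regular networks with the following properties.
\begin{enumerate}
\item[(i)] Modulo common rotation, \eqref{eq:model} has a nonconstant, exponentially stable periodic orbit on which $\rho_1=0$.
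\item[(ii)] $\|A-\mu\mathbf 1\mathbf 1^T\|_2\le\varepsilon n$.
\item[(iii)] Each oscillator has at most $\varepsilon n$ one-way links, and none if $W$ is symmetric.
\end{enumerate}
\end{lemma}

\begin{proof}
By the implicit function theorem and the continuity of Floquet multipliers, (T1)--(T3) survive small changes of the masses and weights that keep $W_{*a}=W_{a*}=0$. So we may assume these are all rational, keeping $W$ symmetric if it was. Write $m_a=k_a/\sum_bk_b$ with integers $k_a$. Take a large $L$ for which all the numbers $L(\mu\pm W_{ab})$ are even integers. Each class $a^\pm$ will consist of $k_a$ copies of $\mathbb Z_L$.

Order the pairs $\{x,-x\}\subset\mathbb Z_L$ with $x\ne-x$ uniformly at random, and let $S(q)$ be the union of the first $qL/2$ of them. If the prescribed fraction from one class to another is $q$, let an oscillator $x$ of the first listen to an oscillator $x'$ of the second exactly when $x-x'\in S(q)$. This realizes the template, creates no loops, and makes every row and column sum equal to $\mu n$. The sets $S(q)$ are symmetric and nested, which gives (iii).

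By Hoeffding's inequality for sampling without replacement,~\cite{hoeffding} we can fix an ordering for which all nontrivial Fourier coefficients of the finitely many sets $S(q)$ in use are $O(\sqrt{L\log L})$. Then $A=\bar A+E$, where $\bar A$ is constant on each block of classes, and each block of $E$ has zero row and column sums and norm $o(n)$. Since $\|\bar A-\mu\mathbf 1\mathbf 1^T\|_2\le n\max|W_{ab}|$, we obtain (ii).

Linearize~\eqref{eq:model} about the solution given by (T1). The vectors with zero sum on every class form an invariant subspace, on which $\bar A$ contributes nothing. These vectors decay at rate at least $\min_a\lambda_a-o(1)>0$. The vectors that are constant on every class form an invariant complement, with coordinates $y$ and $w$. The $w$ part decays by (T3). By (T1), the $y$ part decays except for rigid rotations of the frame and of the rotor. These two directions account for the common rotation and for motion along the orbit. Hence all nontrivial Floquet multipliers lie inside the unit circle, which proves (i).
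\end{proof}

The difficulty is (T3). The matrix $URU^T$ has rank at most two and trace $\cos\alpha$. So when the weights are small, $J$ has an eigenvalue with real part at least about $\frac12\mu\cos\alpha$ at every instant.

\section{Slow variation can stabilize a system that is unstable at every instant}\label{sec:tuning}

In this section $J(\psi,p,\omega)$ is any continuous family of real square matrices. Here $\psi\in\mathbb R$, the parameter $p$ ranges over a compact box $\mathcal Q\subset\mathbb R^q$, and $0\le\omega\le\omega_0$. We assume that
\begin{equation}
J(\psi+\pi,p,\omega)=P\,J(\psi,p,\omega)\,P
\label{eq:twist}
\end{equation}
for a fixed orthogonal matrix $P$ with $P^2=I$. For $\omega>0$ consider
\begin{equation}
\dot v=J(\omega t,p,\omega)\,v.
\label{eq:slow}
\end{equation}
Let $\Phi$ be its propagator from time $0$ to time $\pi/\omega$, and put $M=P\Phi$. By~\eqref{eq:twist}, the monodromy matrix over the full period $2\pi/\omega$ is $M^2$. Up to sign, the coefficients of the characteristic polynomial of $M$ are the traces $\tr(\wedge^kM)$ of its exterior powers.

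Order the eigenvalues $\nu_1,\nu_2,\ldots$ of $J(\psi,p,0)$ by decreasing real part. We say that the \emph{$k$th gap is open} at $p$ if ${\rm Re}\,\nu_k>{\rm Re}\,\nu_{k+1}$ for all $\psi$. The real invariant subspace belonging to $\nu_1,\ldots,\nu_k$ then varies continuously with $\psi$. Orient it by a continuous unit $k$-vector $\Xi(\psi)$. Letting $P$ act on $k$-vectors in the usual way, we have
\[
\Xi(\psi+\pi)=h_k\,P\,\Xi(\psi),\qquad h_k=\pm1.
\]
We call $h_k$ the \emph{sign of the gap}. Open gaps and their signs persist under small perturbations that respect~\eqref{eq:twist}.

\begin{lemma}\label{lm:sign}
Suppose the $k$th gap is open at every $p$ in a compact set. Then for all small $\omega>0$, uniformly on that set, $h_k\tr(\wedge^kM)>0$.
\end{lemma}

\begin{proof}
The generator that $J(\psi,p,0)$ induces on $k$-vectors has the simple real eigenvalue $\nu=\nu_1+\dots+\nu_k$. Its other eigenvalues have strictly smaller real part. Write the spectral projection for $\nu$ as $X\mapsto f_\psi(X)\,\Xi(\psi)$.

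Given $\tau$, divide $[0,\pi/\omega]$ into $K$ equal intervals of length $\tau'\in[\tau,2\tau]$, and put $\chi_i=\pi i/K$. Let $B_i$ be the propagator on $k$-vectors across the interval that starts at $\psi=\chi_i$, multiplied by $e^{-\tau'\nu(\chi_i)}$. For any $\epsilon_1>0$, choosing first $\tau$ large and then $\omega$ small puts each $B_i$ within $\epsilon_1$ of the spectral projection at $\chi_i$. This is uniform in $i$ and $p$ by compactness.

Consider the convex cones
\[
\mathcal C(\psi)=\{X:\ \|X-f_\psi(X)\,\Xi(\psi)\|\le f_\psi(X)\}.
\]
If $X\in\mathcal C(\chi_i)$ and $f_{\chi_i}(X)=1$, then $\|X\|\le2$, and so $\|B_iX-\Xi(\chi_i)\|\le2\epsilon_1$. For small $\epsilon_1$ and $\omega$, it follows that $B_iX\in\mathcal C(\chi_{i+1})$ and $f_{\chi_{i+1}}(B_iX)\ge1/2$.

The matrix $B=h_kPB_{K-1}\cdots B_0$ is a positive multiple of $h_k\wedge^kM$. Since $h_kP\,\mathcal C(\pi)=\mathcal C(0)$, it maps $\mathcal C(0)$ into itself, and it multiplies $f_0$ there by at least $2^{-K}$. By Brouwer's theorem, $B$ has a real eigenvalue that is at least $2^{-K}$.

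Each $B_i$ is within $\epsilon_1$ of a bounded matrix of rank one, so $\|\wedge^2B_i\|\le1/8$ when $\epsilon_1$ is small. Hence $\|\wedge^2B\|\le8^{-K}$, and every other eigenvalue of $B$ has modulus at most $4^{-K}$. As $K\to\infty$ when $\omega\to0$, we conclude that $\tr B>0$.
\end{proof}

We combine this with the Poincar\'e--Miranda theorem.~\cite{kulpa} It states that a continuous map from a box in $\mathbb R^q$ to $\mathbb R^q$ has a zero if, for each $k$, its $k$th component has opposite signs on the two faces perpendicular to the $k$th axis.

\begin{cor}\label{cor:tuning}
Suppose that the following hold at $\omega=0$.
\begin{enumerate}
\item[(a)] For each $k\le q$, the $k$th gap is open on both faces of $\mathcal Q$ perpendicular to the $k$th axis, with $h_k=1$ on one and $h_k=-1$ on the other.
\item[(b)] For each $k>q$, the sum of the $k$ largest eigenvalues of $(J+J^T)/2$ is negative for all $\psi$ and $p$.
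\end{enumerate}
Then for every small $\omega>0$ there is a $p\in\mathcal Q$ for which~\eqref{eq:slow} is exponentially stable.
\end{cor}

\begin{proof}
By Lemma~\ref{lm:sign} and the Poincar\'e--Miranda theorem, there is a $p$ at which $\tr(\wedge^kM)=0$ for $k=1,\ldots,q$. The logarithmic growth rate of $k$-dimensional volumes is at most the sum in (b). So for $k>q$ we have $\|\wedge^kM\|\le e^{-b/\omega}$, with $b>0$ independent of $p$. Thus all nonleading coefficients of the characteristic polynomial of $M$ tend to zero with $\omega$, and so do all its roots.
\end{proof}

\section{A family of templates with many parameters}\label{sec:family}

We now design templates to which Corollary~\ref{cor:tuning} applies. There are three small numbers, chosen in the order $\eta$, $\gamma$, $\omega$. Constants in estimates as $\eta\to0$ depend only on $\mu$ and $\alpha$. Constants in $O(\gamma)$ and $O(\omega)$ may depend on all earlier choices. Every estimate is uniform in $\psi$ and $p$.

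Set $\lambda=\eta^{3/2}$, so that $\eta^2\ll\lambda\ll\eta$. Choose an integer $N>4/\lambda$ and numbers
\[
2\lambda/3\ge\kappa_1>\kappa_2>\dots>\kappa_N\ge\lambda/3.
\]
With $\underline m=\frac18\cos^2\alpha$, the parameters are
\[
p=(m,\delta_1,\ldots,\delta_N)\in\mathcal Q=[\underline m,1-\underline m]\times[0,\pi/2]^N.
\]
The frame consists of three \emph{anchors}, labeled by $s\in\{-1,0,1\}$, and $N$ further types called \emph{dampers}, labeled by $c\in\{1,\ldots,N\}$. We aim for the following data, with phases measured relative to the middle anchor:
\begin{equation}
\begin{array}{l|ccc}
&\text{mass}&\text{phase}&\text{damping rate}\\ \hline
\text{anchor }s&(1-N\gamma)m/3&s\eta&\lambda\\
\text{damper }c&\gamma&\delta_c&\lambda-\kappa_c\\
\text{rotor}&(1-N\gamma)(1-m)&\psi=\omega t&\lambda
\end{array}
\label{eq:table}
\end{equation}

\begin{lemma}\label{lm:family}
For small $\eta$, and then small $\gamma>0$, there is a family of templates with the masses in~\eqref{eq:table}, continuous in $(p,\omega)\in\mathcal Q\times[0,\omega_0]$ for some $\omega_0>0$, such that:
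\begin{enumerate}
\item[(i)] (T1) holds, every $\lambda_a$ is at least $\lambda/4$, and the rotor turns relative to the frame at frequency $\omega$;
\item[(ii)] the phases and damping rates are continuous in $(p,\omega)$, and at $\omega=0$ they are within $O(\gamma)$ of those in~\eqref{eq:table};
\item[(iii)] all weights are $O(\eta^{1/2})$, and $W$ is symmetric if $\alpha\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta=(\zeta_{-1},\zeta_0,\zeta_1)$ be the unit vector along $(1,-2\cos\eta,1)$. Up to scale, it is the only real vector with $\sum_s\zeta_se^{is\eta}=0$. Between anchors, set
\[
W_{ss'}=\frac{3\lambda}{m\cos\alpha}\,(I-\zeta\zeta^T)_{ss'}.
\]
Put $\Omega_0=-\lambda\tan\alpha$. Couple damper $c$ to the anchors $s=0,1$ by the real weights $W_{cs}=W_{sc}$ that solve
\[
\frac m3\sum_{s=0,1}W_{cs}\,e^{is\eta}=e^{i(\delta_c+\alpha)}(\lambda-\kappa_c+i\Omega_0).
\]
These weights are $O(\lambda/\eta)=O(\eta^{1/2})$. All other weights in the frame are zero.

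At $\gamma=0$, the phases in~\eqref{eq:table} give $F_s=\lambda+i\Omega_0$ and $F_c=\lambda-\kappa_c+i\Omega_0$. So the frame is locked at frequency $\Omega_0$, with the desired damping rates. Its Jacobian is block triangular, and the dampers contribute the negative eigenvalues $\kappa_c-\lambda$. The anchor block has entries
\[
-\frac{\lambda}{\cos\alpha}\,\zeta_s\zeta_{s'}\cos\big((s'-s)\eta-\alpha\big).
\]
This block and its transpose annihilate $\mathbf 1$. Its quadratic form is $-\lambda|\sum_s\zeta_sx_se^{is\eta}|^2$, which is negative unless $x$ is constant. So the Jacobian is as required in (T1).

By the implicit function theorem, the locked state persists for small $\gamma>0$, smoothly in $p$. Its phases and damping rates change by $O(\gamma)$, and its frequency is $\Omega=\Omega_0+O(\gamma)$. It remains to set the rotor in relative motion.

Suppose $\alpha\ne0$. Since $F_*=m_*W_{**}e^{-i\alpha}$, the choice $m_*W_{**}=-(\Omega+\omega)/\sin\alpha$ gives the rotor the frequency $\Omega+\omega$. Its damping rate is $-(\Omega+\omega)\cot\alpha=\lambda+O(\gamma)+O(\omega)$, and $W$ is still symmetric.

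Suppose $\alpha=0$. Then $\Omega=0$, because $\sum_am_a\,{\rm Im}\,F_a=0$ for symmetric weights. Take $m_*W_{**}=\lambda$, so that the rotor is at rest with damping rate $\lambda$. For each type $a$ in the frame and $s=0,1$, add $\omega W'_{as}$ to $W_{as}$, where the real numbers $W'_{as}$ solve
\[
\sum_{s=0,1}m_sW'_{as}\,e^{i(\phi_s-\phi_a)}=-i.
\]
The frame now turns at frequency $-\omega$, with the same shape and damping rates. Its Jacobian changes by $O(\omega)$, so (T1) still holds.
\end{proof}

For these templates, \eqref{eq:odd} has the form~\eqref{eq:slow}. The symmetry~\eqref{eq:twist} holds with $P$ the diagonal matrix that reverses the rotor's coordinate.

\section{Stable patterns exist at every connectivity below one}\label{sec:main}

To verify condition (a) of Corollary~\ref{cor:tuning}, we treat the dampers as a perturbation. Call the anchors and the rotor the \emph{core}. Let $U_0$ be the $4\times2$ matrix formed by the core rows of $U$ at $\gamma=0$. By Lemma~\ref{lm:family}(ii),
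\begin{equation}
J(\psi,p,0)+\lambda I=J_0+\sqrt\gamma\,J_1+O(\gamma).
\label{eq:expansion}
\end{equation}
Here $J_0=(\mu U_0RU_0^T)\oplus\diag(\kappa_1,\ldots,\kappa_N)$. The matrix $J_1$ only links the core to the dampers. Its row for damper $c$ is $\mu\,u(\delta_c)^TRU_0^T$, and its column is $\mu\,U_0R\,u(\delta_c)$. The shift by $\lambda I$ does not affect gaps or their signs.

The spectrum of $J_0$ is governed by the second moment of the core phases,
\[
\rho_2=mg+(1-m)e^{2i\psi}=|\rho_2|e^{2i\vartheta},\qquad g=\frac{1+2\cos2\eta}{3}.
\]
In the basis $u(\vartheta)$, $u(\vartheta+\pi/2)$, the matrix $\Sigma=U_0^TU_0$ is $\diag(\sigma_1,\sigma_2)$ with $\sigma_{1,2}=(1\pm|\rho_2|)/2$. Its determinant is
\begin{equation}
D=D_0+m(1-m)g\sin^2\psi,\qquad0<D_0=O(\eta^2).
\label{eq:det}
\end{equation}
In the same basis,
\begin{equation}
\mu R\Sigma=\mu\begin{pmatrix}\sigma_1\cos\alpha&\sigma_2\sin\alpha\\-\sigma_1\sin\alpha&\sigma_2\cos\alpha\end{pmatrix},
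\label{eq:two}
\end{equation}
with eigenvalues
\[
\kappa_\pm=\frac\mu2\Big(\cos\alpha\pm\sqrt{\cos^2\alpha-4D}\Big).
\]
If $x$ is an eigenvector of~\eqref{eq:two}, then $U_0x$ is an eigenvector of $J_0$ with the same eigenvalue. So $J_0$ has the eigenvalues $\kappa_+,\kappa_-,\kappa_1,\ldots,\kappa_N,0,0$, and the invariant plane of $\kappa_\pm$ is the column space of $U_0$. For small $\eta$ we have ${\rm Re}\,\kappa_+\ge\frac12\mu\cos\alpha>\kappa_1$. Note also that $U_0(\psi+\pi)=PU_0(\psi)$.

\begin{lemma}\label{lm:first}
For small $\eta$, and then small $\gamma$, the first gap is open on the faces $m=\underline m$ and $m=1-\underline m$. Its sign is $-1$ on the former and $+1$ on the latter.
\end{lemma}

\begin{proof}
It suffices to prove this for $J_0$. On both faces $4D\le4D_0+4\underline m<\cos^2\alpha$. Hence $\kappa_+>\kappa_-$ for all $\psi$, so the gap is open, and $\rho_2$ never vanishes.

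The eigenvector $x_+$ of~\eqref{eq:two} for $\kappa_+$ has a nonzero first component. Otherwise we would have $\kappa_+=\mu\sigma_2\cos\alpha<\frac12\mu\cos\alpha$. We may therefore normalize it by $x_+\cdot u(\vartheta)=1$, with $\vartheta$ chosen continuously.

As $\psi$ increases by $\pi$, the matrix $\Sigma$ returns to its starting value. If $m=\underline m$, then $\rho_2$ winds once around the origin, so $\vartheta$ increases by $\pi$ and $x_+$ is reversed. If $m=1-\underline m$, then $\rho_2$ does not wind, and $x_+$ is restored. Taking $\Xi$ along $U_0x_+$ gives the stated signs.
\end{proof}

The remaining gaps are closed at $\gamma=0$. Near $\psi=0$ the core is almost collinear, so $\kappa_-$ dips below every $\kappa_c$ and then rises again. Each damper is thus crossed twice. We show that the coupling opens both crossings, and that $\delta_c$ decides whether it does so with equal or opposite signs.

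\begin{lemma}\label{lm:others}
For small $\eta$, and then small $\gamma>0$, the following holds for every $c$. The $(c+1)$st gap is open on the faces $\delta_c=0$ and $\delta_c=\pi/2$. Its sign is $-1$ on the former and $+1$ on the latter.
\end{lemma}

\begin{proof}
We work on $-\pi/2\le\psi\le\pi/2$.

\emph{Step 1: the crossings.} We have $\kappa_-=\kappa_c$ exactly when $\mu^2D=\kappa_c(\mu\cos\alpha-\kappa_c)$, and the right side is of order $\lambda$. Since $D_0\ll\lambda$, equation~\eqref{eq:det} shows that this happens at exactly two points $\pm\psi_c$, with $\psi_c\asymp\lambda^{1/2}$.

For $|\psi|>\psi_c$, the top $c+1$ eigenvalues of $J_0$ are $\kappa_+$, $\kappa_-$, and $\kappa_1,\ldots,\kappa_{c-1}$. For $|\psi|<\psi_c$, they are $\kappa_+$ and $\kappa_1,\ldots,\kappa_c$. In both ranges their real parts strictly exceed those of the others.

\emph{Step 2: the couplings.} For $|\psi|\le2\psi_c$, the eigenvalues $\kappa_\pm$ are real and distinct, and $\sigma_2$ and $\kappa_-$ are positive and $O(\lambda)$. From the first row of~\eqref{eq:two}, the eigenvector of $\mu R\Sigma$ for $\kappa_-$ is
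\[
x=u(\vartheta+\tfrac\pi2)+\xi u(\vartheta),\qquad\xi=\frac{-\mu\sigma_2\sin\alpha}{\mu\sigma_1\cos\alpha-\kappa_-}=O(\sigma_2).
\]
Replacing $\alpha$ by $-\alpha$, the corresponding eigenvector of $\mu R^T\Sigma$ is $\tilde x=u(\vartheta+\frac\pi2)-\xi u(\vartheta)$. So $r=U_0x$ and $l=U_0\tilde x$ are right and left eigenvectors of $J_0$ for $\kappa_-$, and
\[
l^Tr=\sigma_2-\sigma_1\xi^2>0.
\]
Let $e_c$ be the coordinate vector of damper $c$. Then
\begin{equation}
\begin{aligned}
e_c^TJ_1r&=\kappa_-\,u(\delta_c)\cdot x=\kappa_-\big[\sin(\delta_c-\vartheta)+O(\lambda)\big],\\
l^TJ_1e_c&=\kappa_-\,u(\delta_c)\cdot\tilde x=\kappa_-\big[\sin(\delta_c-\vartheta)+O(\lambda)\big].
\end{aligned}
\label{eq:couplings}
\end{equation}
By the formula for $\rho_2$, at $\psi=\pm\psi_c$ we have $\vartheta=\pm\vartheta_c$ with $\vartheta_c\asymp\lambda^{1/2}\gg\lambda$. So on either face, the two numbers in~\eqref{eq:couplings} are nonzero at $\pm\psi_c$ and share a sign $\varsigma_\pm$, where
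\begin{equation}
\varsigma_\pm=\mp1\ \text{ if }\delta_c=0,\qquad\varsigma_\pm=1\ \text{ if }\delta_c=\pi/2.
\label{eq:signs}
\end{equation}

\emph{Step 3: the gap opens.} Take small intervals around $\pm\psi_c$, independent of $\gamma$, on which these signs persist and the pair $\kappa_-,\kappa_c$ is separated from the rest of the spectrum of $J_0$. Exactly $c$ eigenvalues lie above the pair. By compactness the intervals can have the same length for all $p$ on the face. Outside them, the gap stays open for small $\gamma$ by Step~1.

Inside them, let $\Pi$ be the spectral projection of~\eqref{eq:expansion} for the perturbed pair. The resolvent expansion gives $\Pi=\Pi_0+\sqrt\gamma\,\Pi_1+O(\gamma)$ with $\Pi_0\Pi_1\Pi_0=0$. So in the basis $\Pi r,\Pi e_c$, the restriction of~\eqref{eq:expansion} to the range of $\Pi$ is
\[
\begin{pmatrix}\kappa_-&\sqrt\gamma\;l^TJ_1e_c/l^Tr\\ \sqrt\gamma\;e_c^TJ_1r&\kappa_c\end{pmatrix}+O(\gamma).
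\]
For small $\gamma>0$, both off-diagonal entries have the sign $\varsigma_\pm$. The two eigenvalues are therefore real and distinct, and the $(c+1)$st gap is open.

Moreover, the upper eigenvalue has a continuous eigenvector $(b_1,\varsigma_\pm b_2)$ with $b_1,b_2>0$. As $\gamma\to0$, its direction tends to that of $r$ at the outer end of the interval, where $\kappa_->\kappa_c$. It tends to that of $\varsigma_\pm e_c$ at the inner end.

\emph{Step 4: the sign.} Let $\Upsilon$ be the wedge product of the two columns of $U_0$, and let $Y=e_1\wedge\dots\wedge e_{c-1}$. On $|\psi|\le2\psi_c$, choose a continuous eigenvector $r_+$ of $J_0$ for $\kappa_+$ with $r_+\wedge r=\Upsilon$.

We follow $\Xi$ as $\psi$ increases, up to positive factors and errors that vanish with $\gamma$. It starts as $Y\wedge\Upsilon$. By Step~3, it becomes $\varsigma_-\,Y\wedge r_+\wedge e_c$ after the first crossing, and $\varsigma_-\varsigma_+\,Y\wedge\Upsilon$ after the second. Since $Y\wedge\Upsilon$ at $\pi/2$ is the image under $P$ of its value at $-\pi/2$, we get $h_{c+1}=\varsigma_-\varsigma_+$. The lemma follows from~\eqref{eq:signs}.
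\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $|\alpha|<\pi/2$, let $\mu\in(0,1)$ be rational, and let $\varepsilon>0$. There are arbitrarily large $\mu n$-regular networks with the following properties.
\begin{enumerate}
\item[(i)] Modulo common rotation, \eqref{eq:model} has a nonconstant, exponentially stable periodic orbit on which $\rho_1=0$. In particular, the network is not globally synchronizing.
\item[(ii)] $\|A-\mu\mathbf 1\mathbf 1^T\|_2\le\varepsilon n$.
\item[(iii)] If $\alpha\ne0$, the network is undirected. If $\alpha=0$, each oscillator has at most $\varepsilon n$ one-way links.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\eta$ and then $\gamma$ so that Lemmas~\ref{lm:family}--\ref{lm:others} apply and all weights are less than $\varepsilon/2$ in absolute value. Lemmas~\ref{lm:first} and~\ref{lm:others} give condition (a) of Corollary~\ref{cor:tuning}, with $q=N+1$.

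For condition (b), the symmetric part of $J$ is
\[
\mu\cos\alpha\,UU^T-\diag(\lambda_a),
\]
and $UU^T$ is positive semidefinite with trace $1$. So the sum of its $k$ largest eigenvalues is at most $1-k\lambda/4$, which is negative for $k>N$.

By Corollary~\ref{cor:tuning}, for small $\omega>0$ some $p\in\mathcal Q$ satisfies (T3). Conditions (T1) and (T2) hold by Lemma~\ref{lm:family}. This template is stable, and Lemma~\ref{lm:network} completes the proof.
\end{proof}

Letting $\mu\to1$ shows that $\mu_c=1$ both for directed networks and for undirected networks with a lag. When $\mu-\varepsilon\ge3/4$, the theorem of Kassabov, Strogatz, and Townsend~\cite{kst} gives a sharp contrast. Each of our networks becomes globally synchronizing once its lag is set to zero, or its few one-way links are deleted.

\section{What density still guarantees}\label{sec:locked}

The attractors in Theorem~\ref{thm:main} change shape in time. At high connectivity this is unavoidable.

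\begin{prop}\label{prop:locked}
For each $|\alpha|<\pi/2$ there is a $\mu_\alpha<1$ with the following property. In any network of connectivity at least $\mu_\alpha$, directed or not, and regular if $\alpha\ne0$, every phase-locked state other than the all-in-phase state is linearly unstable.
\end{prop}

\begin{proof}
Suppose there is a sequence of counterexamples with connectivity tending to $1$. Add a loop at each node, which shifts all frequencies equally and does not affect stability. If $\Omega$ is the locked frequency and $\lambda_j=\frac1n\sum_kA_{jk}\cos(\theta_k-\theta_j-\alpha)$, then uniformly in $j$,
\begin{equation}
\lambda_j+i\Omega=\rho_1e^{-i(\theta_j+\alpha)}+o(1).
\label{eq:locked}
\end{equation}
Along a subsequence, $\rho_1$ and $\Omega$ converge, so $|\lambda_j|\to\ell$ uniformly for some $\ell\ge0$. Let $s_j=\pm1$ be the sign of $\lambda_j$. In the $\ell^\infty$ operator norm, the Jacobian is within $o(1)$ of
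\[
G=C-\ell\diag(s_j),\qquad C_{jk}=\tfrac1n\cos(\theta_k-\theta_j-\alpha).
\]

If $\ell=0$, then $G$ has rank at most two and trace $\cos\alpha$. If $\ell>0$, then~\eqref{eq:locked} puts each $\theta_j$ within $o(1)$ of one of two points, according to $s_j$, and we replace $\theta_j$ by that point in $C$. When both signs occur, the vectors constant on each of the two groups form an invariant plane of $G$, on which the trace is $\cos\alpha-\ell+\ell$. In either case $G$ has an eigenvalue with real part at least $\frac12\cos\alpha$.

This instability survives the $o(1)$ error. The span of the vectors $(\cos\theta_j)$, $(\sin\theta_j)$, $(s_j\cos\theta_j)$, $(s_j\sin\theta_j)$ is invariant under $G$, and $G^2=\ell^2$ on the quotient. So $G$, which has bounded norm, is annihilated by a monic polynomial of degree at most six with bounded roots. Enclose the unstable eigenvalue by a circle in the right half-plane that keeps a fixed distance from these roots. The resolvent of $G$ is bounded on this circle, uniformly in $n$. Hence the Jacobian also has an eigenvalue inside it, a contradiction.

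In the remaining case all the $s_j$ agree, so all phases lie in an arc of length $o(1)$. The function $\sin(x-\alpha)$ is increasing near $x=0$. So the most advanced oscillator moves no faster than the all-in-phase state would, and the least advanced moves no slower. Their speeds are equal, so each has the same phase as every oscillator it listens to. They listen to a common oscillator, and the state is all-in-phase.
\end{proof}

For $\mu\ge\mu_\alpha$, then, synchrony is the only stable phase-locked state of the networks in Theorem~\ref{thm:main}, and yet they are not globally synchronizing. No analysis of locked states could have revealed this.

If only in-degrees are constrained, density places no restriction on the time-dependent attractors. Take $\alpha=0$ and any network $H$ with an asymptotically stable compact invariant set. Let every oscillator of $H$ also listen to all of a much larger network from Theorem~\ref{thm:main}, with no links back. The added force is proportional to the order parameter of the large network, which decays exponentially near its stable orbit. So the attractor of $H$ reappears, up to a rescaling of time, in a network whose in-degrees are as close to $n$ as we please.

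Our construction is an existence proof. The tuning is delicate, and we expect the networks to be very large and the basins of their incoherent orbits very small. Two questions remain. How few links per oscillator must be removed from the complete graph on $n$ nodes to produce such an orbit? And for fixed $\alpha$ and connectivity close to $1$, does the fraction of initial conditions that fail to synchronize tend to zero as $n\to\infty$, uniformly over all wirings?

\section*{Data Availability}
No data were generated, and the proofs use no numerical computation.

\begin{thebibliography}{99}

\bibitem{kuramoto} Y.~Kuramoto. {\em Chemical Oscillations, Waves, and Turbulence}. Springer, 1984.

\bibitem{sakaguchi} H.~Sakaguchi and Y.~Kuramoto. A soluble active rotator model showing phase transitions via mutual entrainment. {\em Prog. Theor. Phys.} 76, 576 (1986).

\bibitem{taylor} R.~Taylor. There is no non-zero stable fixed point for dense networks in the homogeneous Kuramoto model. {\em J. Phys. A} 45, 055102 (2012).

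\bibitem{lxb} S.~Ling, R.~Xu, and A.~S.~Bandeira. On the landscape of synchronization networks: A perspective from nonconvex optimization. {\em SIAM J. Optim.} 29 (2019).

\bibitem{ls} J.~Lu and S.~Steinerberger. Synchronization of Kuramoto oscillators in dense networks. {\em Nonlinearity} 33, 5905 (2020).

\bibitem{kst} M.~Kassabov, S.~H.~Strogatz, and A.~Townsend. Sufficiently dense Kuramoto networks are globally synchronizing. {\em Chaos} 31, 073135 (2021).

\bibitem{lz} S.~Lepsveridze and S.~Zhang. Graphs with connectivity $3/4-\varepsilon$ are globally synchronizing. arXiv:2608.20010 (2026).

\bibitem{ok1} K.~P.~O'Keeffe. Beyond 11/16: dense Kuramoto networks that resist synchrony. arXiv:2610.21271 (2026).

\bibitem{ok2} K.~P.~O'Keeffe. Below 3/4: the critical connectivity of Kuramoto networks is at most 0.717. arXiv:2611.40684 (2026).

\bibitem{ok3} K.~P.~O'Keeffe. Below 3/4: Kuramoto networks with connectivity 0.717 are globally synchronizing. arXiv:2612.02130 (2026).

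\bibitem{tss} A.~Townsend, M.~Stillman, and S.~H.~Strogatz. Dense networks that do not synchronize and sparse ones that do. {\em Chaos} 30, 083142 (2020).

\bibitem{canale} E.~A.~Canale. From weighted to unweighted graphs in synchronizing graph theory. arXiv:2209.06362 (2022).

\bibitem{abkst} P.~Abdalla, A.~S.~Bandeira, M.~Kassabov, V.~Souza, S.~H.~Strogatz, and A.~Townsend. Expander graphs are globally synchronizing. arXiv:2210.12788 (2022).

\bibitem{mcrae} A.~D.~McRae. Benign landscapes for synchronization on spheres via normalized Laplacian matrices. Preprint (2025).

\bibitem{amsw} D.~M.~Abrams, R.~Mirollo, S.~H.~Strogatz, and D.~A.~Wiley. Solvable model for chimera states of coupled oscillators. {\em Phys. Rev. Lett.} 101, 084103 (2008).

\bibitem{cm} E.~A.~Canale and P.~Monz\'on. Exotic equilibria of Harary graphs and a new minimum degree lower bound for synchronization. {\em Chaos} 25, 023106 (2015).

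\bibitem{bl} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap. {\em Combinatorica} 26, 495 (2006).

\bibitem{hlh} G.~Herzberg and H.~C.~Longuet-Higgins. Intersection of potential energy surfaces in polyatomic molecules. {\em Discuss. Faraday Soc.} 35, 77 (1963).

\bibitem{berry} M.~V.~Berry. Quantal phase factors accompanying adiabatic changes. {\em Proc. R. Soc. Lond. A} 392, 45 (1984).

\bibitem{wu} M.-Y.~Wu. A note on stability of linear time-varying systems. {\em IEEE Trans. Automat. Control} 19, 162 (1974).

\bibitem{brockett} R.~Brockett. A stabilization problem. In {\em Open Problems in Mathematical Systems and Control Theory}. Springer, 1999.

\bibitem{hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. {\em J. Amer. Statist. Assoc.} 58, 13 (1963).

\bibitem{kulpa} W.~Kulpa. The Poincar\'e--Miranda theorem. {\em Amer. Math. Monthly} 104, 545 (1997).

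\end{thebibliography}

\end{document}
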